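\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Law}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dTV}{d_{\rm TV}}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Step}[1]{\smallskip\textsc{Step #1}.}
\newcommand{\head}[1]{\medskip\textbf{\textit{#1}}}
\newcommand{\Hyp}[1]{\medskip\noindent\textbf{Hypothesis (#1).}}

\title{\bf The exponential law for first passage times of matrix recursions:
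minimal hypotheses and the exact error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V_n=M_nV_{n-1}+Q_n$, where $\{(M_n,Q_n)\}$ is an i.i.d.\ sequence of real $d\times d$ matrices and vectors. For nonnegative coefficients satisfying Kesten's conditions with index $\alpha$, Collamore and Mentemeier showed that the first passage time $T_u^A$ into $uA$, divided by $u^\alpha$, has an exponential limit. We prove that the exponential law needs nothing beyond stability of the recursion: no moments, Cram\'er condition, positivity, invertibility, non-arithmeticity or Harris recurrence. It holds in total variation, with the mean as normalization, for all rare semialgebraic targets of bounded complexity and all initial states in the Zariski closure of the stationary support. Convex and increasing targets are covered under a nondegeneracy condition, and two examples show that restrictions on the target and on the initial state are needed. Given a moment of some positive order and a negative Lyapunov exponent, we bound the error. Under Kesten's conditions we find it exactly: the distance from the law of $T_u^A$ to the nearest exponential law is asymptotic to an explicit multiple of $u^{-\alpha}\log u$.
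\end{abstract}

\section{Introduction}

This article concerns the time needed by the recursive sequence
\begin{equation}\label{rec}
V_n=M_nV_{n-1}+Q_n,\quad n=1,2,\ldots,\qquad V_0=v\in\R^d,
\end{equation}
to reach a rare set. Here $\{(M_n,Q_n)\}$ are i.i.d.\ copies of a pair $(M,Q)$ formed by a real $d\times d$ matrix and a vector. We write $T_A=\inf\{n\ge1:V_n\in A\}$ and $T_u^A=T_{uA}$.

The subject goes back to Kesten (1973), who showed for nonnegative matrices that the stationary law $\pi$ has a tail of order $u^{-\alpha}$, where $\alpha>0$ solves $\lambda(\alpha)=1$ for
\[
\lambda(\theta)=\lim_{n\to\infty}\big(\E\|M_n\cdots M_1\|^\theta\big)^{1/n}.
\]
The extremes of the stationary sequence were then studied by de Haan et al.\ (1989) and Perfekt (1997); see Buraczewski, Damek and Mikosch (2016) for an account. Collamore and Mentemeier (2018) proved, under Kesten's conditions and an additional positivity condition on $Q$, that for suitable semi-cones $A$,
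\begin{equation}\label{CM}
\lim_{u\to\infty}\Prob_v\big(T_u^A\le zu^\alpha\big)=1-e^{-K_Az},\qquad z\ge0 .
\end{equation}
Guivarc'h and Le Page (2016b) obtained an exponential limit for invertible matrices which are strongly irreducible and proximal, with $A$ a continuity set of the tail measure. Under weaker structural conditions, Rhee, Ryu and Seo (2025) showed that the mean exit time from the ball of radius $u$ is $u^{\alpha+o(1)}$. All of these results belong to the regime of power tails. There are also general exponential laws for Harris chains (Glynn 2011) and for strongly mixing processes (Abadi and Saussol 2011), but \eqref{rec} need not be of either kind.

Our first result removes the power tails and the accompanying conditions on the matrices. Assume only that the backward iterates of \eqref{rec} converge to a limit not depending on $v$. If $\pi$ has unbounded support and $T_u$ is the exit time from the Euclidean ball of radius $u$, we show that
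\begin{equation}\label{intro1}
T_u/\E_vT_u\ \Rightarrow\ {\rm Exp}(1)\qquad\text{as }u\to\infty
\end{equation}
for every $v$ in the Zariski closure of $\supp\pi$; for $d=1$ this means every $v$. The tail of $\pi$ may be light, slowly varying, or irregular. In fact $T_u$ is asymptotically geometric in total variation, and the same holds for general families of targets, which may shrink as well as recede to infinity.

One might hope that \eqref{intro1} holds for every norm and every initial state. Both extensions are false, already for nonnegative coefficients having all moments. However, under the usual logarithmic moment conditions, both become true once a set of levels $u$ of finite Lebesgue measure is discarded.

We then consider the error, for which we know of no earlier estimate in the setting of \eqref{CM}. If the coefficients have a moment of some positive order and the Lyapunov exponent is negative, the error for the stationary chain is $O(m^{-1}\log m)$, where $m$ is the mean passage time. Under Kesten's conditions we show that $T_u^A$ is, up to $o(u^{-\alpha}\log u)$ in total variation, a geometric variable delayed by $(\log u)/\lambda'(\alpha)$. Consequently
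\begin{equation}\label{intro2}
\inf_{\kappa>0}\ \sup_{t\ge0}\big|\Prob_v(T_u^A>t)-e^{-\kappa t}\big|\ \sim\ \frac{K_A}{\lambda'(\alpha)}\,\frac{\log u}{u^\alpha}.
\end{equation}

The main difficulty is that two trajectories driven by the same coefficients need never meet. They may therefore fall on different sides of the boundary of the target, and without tail asymptotics there is no direct way to show that a neighborhood of this boundary is negligible. We follow instead the preimages of the target under the random maps. These form a Markov chain on a space of sets, and we show that it is transient, uniformly in its initial state. The geometric condition that we use is modeled on the splitting condition of Dubins and Freedman (1966) and Bhattacharya and Lee (1988) for monotone maps. The dual action on affine hyperplanes appears in Guivarc'h and Le Page (2016a).

\section{Statement of results}

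\subsection{Preliminaries: notation, hypotheses, and target sets}

Let $|\cdot|$ be the Euclidean norm, $\|\cdot\|$ the operator norm, and $B_r(z)$ the open ball. Put $f_n(x)=M_nx+Q_n$, let $\mu$ be the law of $f_1$, and set
\[
\Phi_n=f_n\circ\cdots\circ f_1,\qquad \Psi_n=f_1\circ\cdots\circ f_n,\qquad \Pi_n=M_n\cdots M_1 .
\]
For fixed $n$, the maps $\Phi_n$ and $\Psi_n$ have the same law. The following is assumed throughout.

\Hyp{S} Almost surely, $M_1\cdots M_n\to0$ and the series $V=\sum_{k\ge1}M_1\cdots M_{k-1}Q_k$ converges.

\medskip
Thus $\Psi_n\to V$ uniformly on bounded sets, a.s. The law $\pi$ of $V$ is the unique stationary law, and the stationary chain is ergodic, being a factor of an i.i.d.\ sequence. When no proper affine subspace is invariant, (S) is equivalent to the existence of a stationary law (Bougerol and Picard 1992).

We write $\Prob_\gamma,\E_\gamma,\Law_\gamma$ for probabilities, expectations and laws when $V_0\sim\gamma$, with subscript $v$ when $\gamma=\delta_v$. Let $\F_n=\sigma(V_0,f_1,\ldots,f_n)$. To compare initial states we use the coupled chains $V_n^x=\Phi_n(x)$ and $V_n^\pi=\Phi_n(V_0^\pi)$, where $V_0^\pi\sim\pi$ is independent of the maps. The geometric law on $\{1,2,\ldots\}$ with mean $1/p$ is $\Geo(p)$, and $\dTV(\rho,\rho')=\sup_B|\rho(B)-\rho'(B)|$. The letters $c,C$ denote positive constants which may change from line to line.

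\head{Tame families.} A nonempty closed set $E$ is \emph{invariant} if $f(E)\subset E$ for all $f\in\supp\mu$. The set $\supp\pi$ is invariant and is contained in every invariant set. Write $E_R=\{x\in E:|x|\le R\}$. We say that $A$ \emph{cuts} a set $S$ if $S$ meets both $A$ and its complement.

\begin{defin}\label{def:tame}
A family $\cC$ of Borel sets is \emph{splitting} on an invariant set $E$ if
\begin{itemize}
\item[(a)] $f^{-1}(A)\in\cC$ for all $A\in\cC$ and $f\in\supp\mu$;
\item[(b)] there are $\delta>0$ and finitely many points $z_i\in\supp\pi$ such that each $A\in\cC$ leaves at least one of the sets $E\cap B_\delta(z_i)$ uncut.
\end{itemize}
A family is \emph{tame} on $E$ if, for some $k$, all its members are Boolean combinations of at most $k$ sets from one splitting family.
\end{defin}

\begin{lemma}\label{lem:tame}
The following families are tame.
\begin{itemize}
\item[\rm(i)] For any $k$, the Boolean combinations of at most $k$ sets $\{P>0\}$, with $P$ a polynomial of degree at most $k$, on the Zariski closure $Z$ of $\supp\pi$.
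\item[\rm(ii)] The convex Borel sets and their complements, on the affine hull of $\supp\pi$, provided that $\supp\pi$ meets the relative interior of its convex hull.
\item[\rm(iii)] The increasing Borel sets (those with $A+\R^d_+\subset A$), on $\R^d$, provided that $M$ has nonnegative entries and $z_2-z_1\in(0,\infty)^d$ for some $z_1,z_2\in\supp\pi$.
\end{itemize}
\end{lemma}

Part (i) places no condition on $\mu$. Recall that $Z$ is the common zero set of all polynomials vanishing on $\supp\pi$, so that $Z=\R^d$ unless $\pi$ is carried by an algebraic hypersurface.

\subsection{The exponential law under stability alone}

We say that a sequence of sets $\{A_j\}$ \emph{obeys the exponential law from $v$} if $\E_vT_{A_j}$ is finite for large $j$, tends to infinity, and
\[
\dTV\Big(\Law_v(T_{A_j}),\ \Geo\big(1/\E_vT_{A_j}\big)\Big)\longrightarrow0 .
\]
This implies that $T_{A_j}/\E_vT_{A_j}\Rightarrow{\rm Exp}(1)$. We use the same term for families indexed by $u\to\infty$. An obvious necessary condition is that $T_{A_j}\to\infty$ in probability. Our main theorem states that it is sufficient.

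\begin{thm}\label{thm:main}
Assume {\rm(S)}. Let $\{A_j\}$ be tame on $E$, with $\pi(A_j)>0$ for all $j$.
\begin{itemize}
\item[\rm(i)] If $\pi(A_j)\to0$, there are $p_j\to0$ such that $\dTV(\Law_\pi(T_{A_j}),\Geo(p_j))\to0$.
\item[\rm(ii)] For $v\in E$, the sequence $\{A_j\}$ obeys the exponential law from $v$ if and only if $T_{A_j}\to\infty$ in $\Prob_v$-probability. In this case $\pi(A_j)\to0$ and $\E_vT_{A_j}\sim1/p_j$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:norm}
Assume {\rm(S)}, let $\supp\pi$ be unbounded, and let $|\cdot|_*$ be a norm. The sets $\{|x|_*>u\}$ obey the exponential law from $v$ in each of the following cases.
\begin{itemize}
\item[\rm(a)] The unit ball is semialgebraic, as for the Euclidean norm, and $v\in Z$.
\item[\rm(b)] The set $\supp\pi$ meets the relative interior of its convex hull, and $v$ lies in its affine hull.
\item[\rm(c)] The entries of $M$, $Q$ and $v$ are nonnegative, the norm is monotone on $\R^d_+$, and for some $n$ all entries of $\Pi_n$ are positive with positive probability.
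\end{itemize}
\end{cor}

Case (c) is the framework of Collamore and Mentemeier (2018) without their Cram\'er, moment, non-arithmeticity and allowability conditions. Section \ref{sec:ex} shows that in (a) neither the condition on the norm nor the condition on $v$ can be omitted. The next theorem shows that such failures are confined to few levels. Its hypotheses hold whenever $\E\log^+\|M\|+\E\log^+|Q|<\infty$ and the top Lyapunov exponent is negative.

\begin{thm}\label{thm:lip}
Assume {\rm(S)} and $\sum_n\|\Pi_n\|<\infty$ a.s. Let $\varphi:\R^d\to\R$ be Lipschitz and unbounded above on $\supp\pi$. There is a set $\mathcal U$ of finite Lebesgue measure such that the sets $\{\varphi>u\}$ obey the exponential law from every $v\in\R^d$ as $u\to\infty$, $u\notin\mathcal U$.
\end{thm}

\subsection{The normalization in the regularly varying case}

Under (S) alone we give no formula for the mean. For power tails it can be identified, and the targets need not be tame.

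\Hyp{R} There are a positive function $q$, a number $\alpha>0$, and a nonzero measure $\nu$ on $\R^d\setminus\{0\}$ with $\nu(tB)=t^{-\alpha}\nu(B)$, such that $\pi(uB)/q(u)\to\nu(B)<\infty$ for every $\nu$-continuity set $B$ bounded away from the origin.

\begin{thm}\label{thm:rv}
Assume {\rm(S)}, {\rm(R)}, and $\Pi_n\to0$ a.s. Let $E$ be an invariant cone, possibly $\R^d$. Let $A\subset\{x\in E:|x|>1\}$ be a Borel set with $\nu(\partial A)=0<\nu(A)$, the boundary being taken in $E$. Then
\begin{equation}\label{KA}
K_A:=\int_A\Prob(\Pi_nx\notin A\text{ for all }n\ge1)\,\nu(dx)
\end{equation}
is positive and finite. For every $v\in E$, the sets $uA$ obey the exponential law from $v$, and $q(u)\,\E_vT_u^A\to1/K_A$.
\end{thm}

Any set bounded away from the origin can be placed in $\{|x|>1\}$ by rescaling $u$.

\begin{rem}
Take $E=\R^d_+$ and $q(u)=u^{-\alpha}$. The boundaries of the semi-cones in \eqref{CM} meet each ray at most once, and so are $\nu$-null. Hence Theorem \ref{thm:rv} contains \eqref{CM}, the case $\nu(A)=0$ being trivial by a union bound. It removes the extra condition on $Q$, called $k=1$ in Theorem 2.9 of Collamore and Mentemeier (2018), and where their theorem applies the two constants necessarily agree. Constants of the form \eqref{KA} are familiar from extreme value theory (O'Brien 1987; Guivarc'h and Le Page 2016b). What we add is convergence in total variation and of the mean, from a fixed initial state and for arbitrary matrices. Rhee, Ryu and Seo (2025) ask for the existence of $\lim u^{-\alpha}\E_vT_u$. The theorem gives this whenever (R) holds with $q(u)=u^{-\alpha}$; we do not claim it under their hypotheses alone.
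\end{rem}

\subsection{The error in the exponential approximation}

\Hyp{M} $\E\|M\|^s+\E|Q|^s<\infty$ for some $s>0$, and $\lim_n n^{-1}\E\log\|\Pi_n\|<0$.

\medskip
Under (M), we have $\E\|\Pi_n\|^s<1$ for some $n$ and all small $s>0$. We may therefore fix $s\in(0,1]$ such that
\begin{equation}\label{mom}
\E\|\Pi_n\|^s\le Ce^{-cn},\qquad \sup_n\E|\Phi_n(0)|^s<\infty,\qquad \E|V|^s<\infty .
\end{equation}
In particular, (M) implies (S).

\begin{thm}\label{thm:rate}
Assume {\rm(M)}, let $\cC$ be tame on $E$, and let $v\in E$. There is a constant $C$ such that, for every $A\in\cC$ with $\pi(A)>0$, the mean $m=\E_\pi T_A$ is finite and
\begin{align*}
\dTV\big(\Law_\pi(T_A),\Geo(1/m)\big)&\le C\,\frac{\log(em)}m,\\
\dTV\big(\Law_v(T_A),\Geo(1/m)\big)&\le C\,\frac{\log(em)}m+\Prob_v\big(T_A\le C\log(em)\big).
\end{align*}
\end{thm}

Finally we return to Kesten's conditions. Put $i(M)=\min\{|Mx|:x\in\R^d_+,\ |x|=1\}$.

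\Hyp{K} The entries of $M$ and $Q$ are nonnegative, $\Prob(Q\ne0)>0$, and a.s.\ $M$ has no zero row or column. The logarithms of the spectral radii of the strictly positive matrices in the closed semigroup generated by the support of $M$ generate a dense subgroup of $\R$. The top Lyapunov exponent is negative, and for some $\alpha>0$,
\[
\lambda(\alpha)=1,\qquad \E|Q|^\alpha<\infty,\qquad \E\big[\|M\|^\alpha\max\{|\log\|M\||,|\log i(M)|\}\big]<\infty .
\]

We use three known consequences of (K). First, (R) holds with $q(u)=u^{-\alpha}$ (Kesten 1973; Collamore and Mentemeier 2018, Theorem 2.5). Second, there is a continuous function $h$ on $\R^d_+$ with $c|x|^\alpha\le h(x)\le C|x|^\alpha$ and $\E h(Mx)=h(x)$. For a unit vector $x\in\R^d_+$, the positive martingale $h(\Pi_nx)/h(x)$ is the density process of the $\alpha$-shifted measure $\Prob^\alpha_x$. Third,
\begin{equation}\label{lln}
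n^{-1}\log|\Pi_nx|\longrightarrow\lambda'(\alpha)\qquad\Prob_x^\alpha\text{-a.s.},
\end{equation}
where $\lambda'(\alpha)<\infty$ is the left derivative. For the last two facts see Buraczewski et al.\ (2014), Proposition 3.1 and Theorem 6.1. By \eqref{mom} and the convexity of $\log\lambda$, we have $\lambda'(\alpha)>0$.

\begin{thm}\label{thm:sharp}
Assume {\rm(K)}, and let $A$ be as in Theorem \ref{thm:rv} for the cone $\R^d_+$. Suppose that $\{uA:u>0\}$ is tame on an invariant set containing $v\in\R^d_+$. Put
\[
m_u=\E_\pi T_u^A,\qquad t_u=\Big\lfloor\frac{\log u}{\lambda'(\alpha)}\Big\rfloor,
\]
and let $\Gamma_u\sim\Geo(1/m_u)$. Then $m_u\sim u^\alpha/K_A$ and
\begin{equation}\label{delay}
\dTV\big(\Law_v(T_u^A),\ \Law(t_u+\Gamma_u)\big)=o(u^{-\alpha}\log u).
\end{equation}
Moreover, \eqref{intro2} holds, and
\begin{equation}\label{exact}
\dTV\big(\Law_v(T_u^A),\ \Geo(1/m_u)\big)\sim\frac{K_A}{\lambda'(\alpha)}\,\frac{\log u}{u^\alpha}.
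\end{equation}
\end{thm}

The tameness condition holds for all $v\in\R^d_+$ when $A$ is increasing, by the proof of Corollary \ref{cor:norm}(c). In particular, the theorem covers exceedances of any monotone norm.

\begin{rem}
Error bounds of order $p\log(1/p)$, with $p$ the hitting rate, are known for mixing processes and for dynamical systems with a spectral gap; see Abadi (2004) and Keller (2012). The delay $t_u$ is the time in which the $\alpha$-shifted walk climbs to level $u$. It is also the typical passage time of a perpetuity sequence, given that passage occurs (Mentemeier and Xiao 2023).
\end{rem}

\subsection{Structure of the paper}

Section \ref{sec:back} contains the estimates on tame families and two auxiliary lemmas. Section \ref{sec:main} derives a criterion for the exponential law and proves Theorems \ref{thm:main} and \ref{thm:lip}. Theorem \ref{thm:rv} is proved in Section \ref{sec:rv}, and Theorems \ref{thm:rate} and \ref{thm:sharp} in Section \ref{sec:rate}. The counterexamples are in Section \ref{sec:ex}.

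\section{Background: splitting estimates and a renewal structure}\label{sec:back}

\subsection{Tame families}

\begin{proof}[Proof of Lemma \ref{lem:tame}]
If a polynomial $P$ vanishes on $\supp\pi$ and $f\in\supp\mu$, then $P\circ f$ vanishes there too. Hence $Z$ is invariant, and so is the affine hull $H$ of $\supp\pi$. Property (a) of Definition \ref{def:tame} is clear for the sets $\{P>0\}$ with $\deg P\le k$, for convex sets, and, when $M$ is nonnegative, for increasing sets. It remains to check (b).

(i) The restrictions to $Z$ of the polynomials of degree at most $k$ form a finite-dimensional space, in which only the zero element vanishes on $\supp\pi$. Thus $\|P\|_0=\max_i|P(z_i)|$ is a norm on this space for suitable finitely many $z_i\in\supp\pi$. Its unit ball is equicontinuous at each $z_i$, so there is $\delta>0$ with
\[
|P(x)-P(z_i)|\le\|P\|_0/2\qquad\text{for all }P,\ i,\text{ and }x\in Z\cap B_\delta(z_i).
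\]
If $i$ attains the maximum, then $P$ has constant sign, or vanishes identically, on $Z\cap B_\delta(z_i)$.

(ii) There are $z_0,\ldots,z_r\in\supp\pi$ and $\delta>0$ such that the convex hull of $z_1,\ldots,z_r$ contains $H\cap B_{3\delta}(z_0)$. Suppose that a convex set $A$ contains a point $y_i\in H\cap B_\delta(z_i)$ for every $i\ge1$. For each unit vector $w$ parallel to $H$ we have $\max_i\langle w,y_i-z_0\rangle\ge2\delta$. Hence $A\supset H\cap B_\delta(z_0)$.

(iii) For small $\delta$, an increasing set which meets $B_\delta(z_1)$ contains $B_\delta(z_2)$.
\end{proof}

The next proposition is the key estimate. The events in it are projections of Borel sets, and are measurable once the $\sigma$-fields are completed.

\begin{prop}\label{prop:cut}
Let $\cC$ be tame on $E$. Under {\rm(S)}, for every $R>0$,
\begin{equation}\label{cut1}
\lim_{L\to\infty}\ \sup_{A\in\cC}\ \sum_{n\ge L}\Prob\big(A\text{ cuts }\Phi_n(E_R)\big)=0 .
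\end{equation}
Under {\rm(M)}, there are $c,C$ such that for all $R$ and $n$,
\begin{equation}\label{cut2}
\sup_{A\in\cC}\Prob\big(A\text{ cuts }\Phi_n(E_R)\big)\le C(1+R)^se^{-cn}.
\end{equation}
\end{prop}

\begin{proof}
If a Boolean combination cuts a set, then so does one of its constituents. We may thus assume that $\cC$ is splitting. We may also replace $\Phi_n$ by $\Psi_n$ in each term. Put $A_t=\Psi_t^{-1}(A)\in\cC$. Then $A$ cuts $\Psi_{t+n}(E_R)$ if and only if $A_t$ cuts $f_{t+1}\circ\cdots\circ f_{t+n}(E_R)$. Therefore any estimate which is uniform over $\cC$ can be applied afresh at a stopping time.

\Step{1} Let $\eta=\frac12\min_i\pi(B_{\delta/2}(z_i))>0$. By (S) there is $N=N(R)\ge1$ such that, with probability at least $1-\eta$, we have $\Psi_n(E_R)\subset B_{\delta/2}(V)$ for all $n\ge N$. Given $A\in\cC$, choose $i$ such that $E\cap B_\delta(z_i)$ is uncut, and intersect this event with $\{V\in B_{\delta/2}(z_i)\}$. This gives
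\begin{equation}\label{escape}
\Prob\big(A\text{ cuts none of the sets }\Psi_n(E_R),\ n\ge N\big)\ge\eta,\qquad A\in\cC .
\end{equation}
Let $\mathcal N=\{n\ge L:A\text{ cuts }\Psi_n(E_R)\}$. Let $\tau_1$ be its first element, and let $\tau_{k+1}$ be its first element not less than $\tau_k+N$. By \eqref{escape}, $\Prob(\tau_{k+1}<\infty)\le(1-\eta)\Prob(\tau_k<\infty)$. The intervals $[\tau_k,\tau_k+N)$ cover $\mathcal N$, and hence
\begin{equation}\label{green}
\E[\#\mathcal N]\le\frac N\eta\,\Prob(\mathcal N\ne\emptyset).
\end{equation}

\Step{2} Given $\varepsilon>0$, choose $R'$ such that $\Psi_n(E_R)\subset E_{R'}$ for all $n\ge0$ with probability at least $1-\varepsilon$. Let $\tau$ be the first $n$ for which $A$ does not cut $\Psi_n(E_{R'})$. By \eqref{escape}, $\Prob(\tau>kN(R'))\le(1-\eta)^k$. With probability at least $1-\varepsilon$, all the sets $\Psi_{\tau+n}(E_R)$, $n\ge0$, lie in $\Psi_\tau(E_{R'})$ and so are uncut. Thus
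\[
\Prob(\mathcal N\neq\emptyset)\le\varepsilon+(1-\eta)^{\lfloor L/N(R')\rfloor}.
\]
The factor $N/\eta$ in \eqref{green} depends on neither $\varepsilon$ nor $A$, so \eqref{cut1} follows.

\Step{3} Assume (M). For a constant $R_0$ to be chosen, define
\[
D(A)=\sup\{r\ge0:A\text{ does not cut }E_r\},\qquad W(A)=\min\{1,(R_0/D(A))^s\}.
\]
Suppose that $A$ does not cut $E\cap B_a(z)$. If $|\Psi_N(0)-z|\le a/2$, then $D(A_N)\ge a/(2\|M_1\cdots M_N\|)$. Hence, for any $N$,
\begin{equation}\label{drift}
\E W(A_N)\le\Prob\big(|\Psi_N(0)-z|>a/2\big)+(2R_0/a)^s\,\E\|\Pi_N\|^s .
\end{equation}
If $R_0<D(A)<\infty$, take $z=0$ and $a=D(A)$. By Markov's inequality the right side is at most
\[
2^s\big(R_0^{-s}\,\E|\Psi_N(0)|^s+\E\|\Pi_N\|^s\big)W(A).
\]
By \eqref{mom} we can fix $R_0$ so that this is at most $W(A)/2$ for all large $N$. If $D(A)\le R_0$, then $W(A)=1$. Taking $a=\delta$ and a suitable $z=z_i$ in \eqref{drift}, we get $\E W(A_N)\le1-\eta$ for all large $N$. If $D(A)=\infty$, then $W(A_N)=W(A)=0$.

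Thus there is a single $N$ with $\E W(A_N)\le(1-\eta)W(A)$ for all $A\in\cC$. As $W\le1$, it follows that $\E W(A_n)\le(1-\eta)^{\lfloor n/N\rfloor}$. If $A$ cuts $\Psi_n(E_R)$, then $D(A_n)\le R$, and Markov's inequality gives \eqref{cut2}.
\end{proof}

\subsection{Two auxiliary lemmas}

The first lemma replaces regeneration. It lets us control means without any moment assumption.

\begin{lemma}\label{lem:renew}
Assume {\rm(S)}, let $E$ be invariant, and let $\pi(B_R(0))>0$. There is a stopping time $\sigma\ge1$ for $\{f_n\}$ such that $\E\sigma<\infty$ and $\Phi_\sigma(E_R)\subset E_R$.
\end{lemma}

\begin{proof}
By (S), there is $N$ with $\theta:=\Prob(\Psi_n(E_R)\subset E_R\text{ for all }n\ge N)>0$. Put $g_i=f_{iN}\circ\cdots\circ f_{(i-1)N+1}$. Call $n\ge0$ \emph{good} if $g_n\circ\cdots\circ g_i(E_R)\subset E_R$ for all $1\le i\le n$. Reversing the order of the maps shows that $\Prob(n\text{ is good})\ge\theta$.

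If $n$ is good, then $n+k$ is good precisely when $k$ is good for the shifted sequence $\{g_{n+i}\}$. Let $\sigma'$ be the first positive good index. Decomposing according to the last good index in $[0,t]$, we obtain
\[
1=\sum_{n=0}^t\Prob(n\text{ is good})\,\Prob(\sigma'>t-n)\ge\theta\sum_{k=0}^t\Prob(\sigma'>k).
\]
Hence $\E\sigma'\le1/\theta$, and we take $\sigma=N\sigma'$.
\end{proof}

The second is the standard coupling of hazard rates.

\begin{lemma}\label{lem:haz}
Let $T$ be a positive integer-valued random variable. Let $T'=\inf\{n\ge1:U_n\le r_n\}$, where $r_n\in[0,1]$ and the $U_n$ are independent and uniform on $[0,1]$. Then
\[
\dTV(\Law(T),\Law(T'))\le\sum_{n\ge1}\big|\Prob(T=n)-r_n\Prob(T\ge n)\big|.
\]
In particular, $\dTV(\Geo(p),\Geo(r))\le|1-r/p|$.
\end{lemma}

\begin{proof}
Realize $T$ as the first $n$ with $U_n\le\Prob(T=n\mid T\ge n)$. If $T\ne T'$, then for some $n\le T$ the variable $U_n$ lies between this number and $r_n$. The event $\{T\ge n\}$ is independent of $U_n$.
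\end{proof}

For a given target $A$ we shall write $G(n)=\Prob_\pi(T_A>n)$ and $a_n=\Prob_\pi(T_A=n)$. By stationarity,
\begin{equation}\label{an}
a_n=G(n-1)-G(n)=\Prob_\pi(V_0\in A;\ V_1,\ldots,V_{n-1}\notin A).
\end{equation}
Thus $a_n$ is nonincreasing and at most $\pi(A)$. By the Markov property,
\begin{equation}\label{mult}
|G(n+k)-G(n)G(k)|\le\int\big|\Prob_x(T_A>k)-G(k)\big|\,\pi(dx).
\end{equation}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:lip}}\label{sec:main}

That loss of memory leads to exponential hitting times is a classical principle; see Aldous (1982). We need a version which includes total variation and means.

\begin{prop}\label{prop:crit}
Assume {\rm(S)}, let $E$ be invariant, and let $A_j$ be Borel sets with $0<\pi(A_j)\to0$. Put $T_j=T_{A_j}$ and $T_j^{(L)}=\inf\{n>L:V_n\in A_j\}$. Suppose that for every $R$,
\begin{equation}\label{crit}
\lim_{L\to\infty}\limsup_{j\to\infty}\ \sup_{x\in E_R}\dTV\big(\Law_x(T_j^{(L)}),\Law_\pi(T_j^{(L)})\big)=0 .
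\end{equation}
Then there are $p_j\to0$ with $\dTV(\Law_\pi(T_j),\Geo(p_j))\to0$. If $v\in E$ and $T_j\to\infty$ in $\Prob_v$-probability, then $\{A_j\}$ obeys the exponential law from $v$, and $p_j\E_vT_j\to1$.
\end{prop}

\begin{proof}
\Step{1} Let $e_j(x)=\dTV(\Law_x(T_j),\Law_\pi(T_j))$. For every $L$,
\[
e_j(x)\le\Prob_x(T_j\le L)+L\pi(A_j)+\dTV\big(\Law_x(T_j^{(L)}),\Law_\pi(T_j^{(L)})\big).
\]
Hence $\int e_j\,d\pi\to0$, and $e_j(v)\to0$ for $v$ as in the statement.

Let $G_j$ and $a_{j,n}$ refer to the target $A_j$. By ergodicity, $m_j=\min\{n:G_j(n)\le e^{-1}\}$ is finite. Since $a_{j,n}\le\pi(A_j)$, we have $m_j\to\infty$ and $G_j(m_j)\to e^{-1}$. By \eqref{mult}, the functions $g_j(t)=G_j(\lfloor tm_j\rfloor)$ satisfy $g_j(t+t')-g_j(t)g_j(t')\to0$. Therefore $g_j(t)\to e^{-t}$ for rational $t>0$, and by monotonicity for all $t>0$.

The probability densities $t\mapsto m_ja_{j,\lceil tm_j\rceil}$ are nonincreasing, and their distribution functions converge to $1-e^{-t}$. They thus converge to $e^{-t}$ at every $t>0$, and in $L^1$ by Scheff\'e's lemma. The same is true with $\Geo(1/m_j)$ in place of $\Law_\pi(T_j)$. This proves the first assertion with $p_j=1/m_j$. Since $e_j(v)\to0$, it also gives $\dTV(\Law_v(T_j),\Geo(p_j))\to0$.

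\Step{2} By the last assertion of Lemma \ref{lem:haz}, it remains to show that $p_j\E_vT_j\to1$. For this it suffices that $T_j/m_j$ be uniformly integrable under $\Prob_v$ for large $j$. Choose $R\ge|v|$ with $\pi(B_R(0))>0$. Iterating Lemma \ref{lem:renew} yields stopping times $0=\sigma_0<\sigma_1<\cdots$, with i.i.d.\ increments distributed as $\sigma$, such that $V_{\sigma_i}\in E_R$ for all $i$. By \eqref{crit} there is $L$ such that, for all large $j$ and all $x\in E_R$,
\[
\Prob_x(T_j\le2m_j)\ge\Prob_\pi(T_j^{(L)}\le2m_j)-\tfrac14=\tfrac34-G_j(2m_j-L)\ge\tfrac12 .
\]
Let $J=\min\{i:\sigma_i\ge T_j\}$. The strong Markov property gives $\Prob_v(J>2km_j)\le2^{-k}$. For any $b>0$,
\[
\frac{T_j}{m_j}\le\frac{bJ}{m_j}+\frac1{m_j}\sum_{i=1}^J(\sigma_i-\sigma_{i-1})\one_{\{\sigma_i-\sigma_{i-1}>b\}} .
\]
For fixed $b$ the first term is bounded in $L^2$. Since $\{J\ge i\}\in\F_{\sigma_{i-1}}$, Wald's identity bounds the mean of the second term by $4\E[\sigma;\sigma>b]$, which tends to zero as $b\to\infty$.
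\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x\in E_R$ and $R'\ge R$. The chains $V^x$ and $V^\pi$ visit $A_j$ at exactly the same times $n>L$, unless $|V_0^\pi|>R'$ or $A_j$ cuts $\Phi_n(E_{R'})$ for some $n>L$. Thus \eqref{cut1} implies \eqref{crit}, and (i) follows from Proposition \ref{prop:crit}.

The same coupling shows that $\sup_j|\Prob_v(V_n\in A_j)-\pi(A_j)|\to0$ as $n\to\infty$. If $T_{A_j}\to\infty$ in $\Prob_v$-probability, then $\Prob_v(V_n\in A_j)\to0$ for each fixed $n\ge1$. Hence $\pi(A_j)\to0$, and Proposition \ref{prop:crit} applies. The converse in (ii) is immediate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:norm}]
The targets have positive measure, and the passage times tend to infinity. Cases (a) and (b) therefore follow from Lemma \ref{lem:tame}(i) and (ii). In case (c), replace the target by its intersection with $\R^d_+$, which is increasing. Some composition $f$ of maps from $\supp\mu$ has a strictly positive linear part. As $x\to\infty$ in $\supp\pi\subset\R^d_+$, every coordinate of $f(x)\in\supp\pi$ tends to infinity. So Lemma \ref{lem:tame}(iii) applies.
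\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
We may assume that $\varphi$ is $1$-Lipschitz. Take $E=\R^d$ and put $S=\sum_{n\ge1}\|\Pi_n\|$. For an integer $R\ge1$, let $H(R,u)$ be the event that $\{\varphi>u\}$ cuts $\Phi_n(E_R)$ for some $n\ge1$. The set $\varphi(\Phi_n(E_R))$ is an interval of length at most $2R\|\Pi_n\|$. By Fubini's theorem, $w_R(u):=\Prob(H(R,u),\,S\le R)$ satisfies $\int w_R(u)\,du\le2R^2$.

Choose $u_R$ so that $\mathcal U_R=\{u>u_R:w_R(u)>1/R\}$ has measure at most $2^{-R}$, and let $\mathcal U=\bigcup_R\mathcal U_R$. If $R'\ge R$, $u>u_{R'}$ and $u\notin\mathcal U$, then
\[
\Prob(H(R,u))\le\Prob(H(R',u))\le1/R'+\Prob(S>R').
\]
Thus $\Prob(H(R,u))\to0$ as $u\to\infty$ outside $\mathcal U$, for every $R$. As in the proof of Theorem \ref{thm:main}, this gives \eqref{crit}, and Proposition \ref{prop:crit} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:rv}}\label{sec:rv}

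Write $q=q(u)$, which tends to zero, and let $G$ and $a_n$ refer to the target $uA$. Since $E$ is a closed cone, $\Pi_nx=\lim_{t\to\infty}\Phi_n(tx)/t$ belongs to $E$ for $x\in E$.

\Step{1} We first compare initial states. For $0<\delta<1$, let $\partial_\delta A$ consist of the points of $E$ within distance $\delta$ of both $A$ and $E\setminus A$. These closed sets decrease to $\partial A$, so $\nu(\partial_\delta A)\to0$ as $\delta\to0$. For $x\in E$,
\begin{equation}\label{bdry}
\one_{uA}(V_n^x)\ne\one_{uA}(V_n^\pi)\quad\Longrightarrow\quad V_n^\pi\in u\,\partial_\delta A\ \text{ or }\ |\Pi_n(V_0^\pi-x)|>\delta u .
\end{equation}
Now $\sup_n\|\Pi_n\|<\infty$ a.s., and $\limsup_u\pi(u\,\partial_\delta A)/q\le\nu(\partial_\delta A)$. A union bound therefore gives, for all $R$ and $t$,
\begin{equation}\label{horizon}
\lim_{u\to\infty}\sup_{x\in E_R}\Prob\big(\one_{uA}(V_n^x)\ne\one_{uA}(V_n^\pi)\text{ for some }1\le n\le t/q\big)=0 .
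\end{equation}

\Step{2} Fix $b>0$ and $k\ge1$. Since $V_i=\Pi_iV_0+\Phi_i(0)$, the finite measures
\[
q^{-1}\,\Prob_\pi\big(u^{-1}(V_0,\ldots,V_{k-1})\in\cdot\,,\ |V_0|>bu\big)
\]
on $E^k$ converge weakly to $\int_{|x|>b}\Prob((x,\Pi_1x,\ldots,\Pi_{k-1}x)\in\cdot)\,\nu(dx)$. Test the coordinate $V_i$ against nonnegative continuous functions with compact support in $\R^d\setminus\{0\}$, use $V_i\sim\pi$, and let $b\to0$. This shows that
\begin{equation}\label{exc}
\int\Prob(\Pi_ix\in\cdot)\,\nu(dx)\le\nu\qquad\text{on }\R^d\setminus\{0\}.
\end{equation}
In particular, the measures on the left do not charge $\partial A$. By \eqref{an} and the portmanteau theorem,
\begin{equation}\label{ak}
\lim_{u\to\infty}\frac{a_k}q=\int_A\Prob(\Pi_ix\notin A,\ 1\le i<k)\,\nu(dx),
\end{equation}
and the right side decreases to $K_A$ as $k\to\infty$.

As $\Pi_nx\to0$, there is a last visit to $A$, and so
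\[
\nu(A)=\sum_{i\ge0}\int_A\Prob(\Pi_ix\in A;\ \Pi_nx\notin A\text{ for all }n>i)\,\nu(dx).
\]
By \eqref{exc} and the Markov property, each term is at most $K_A$. Hence $0<K_A\le\nu(A)<\infty$.

\Step{3} Let $t>0$ and $n=\lceil t/q\rceil\ge k$. By \eqref{an}, the difference $a_k-a_n\ge0$ is at most the $\Prob_\pi$-probability that $|V_0|>u$ and $|V_i|>u$ for some $k\le i<n$. For $b>1$, independence bounds this by
\[
\Prob(|V|>bu)+\Prob(|V|>u)\Big[\Prob\Big(\sup_{i\ge k}\|\Pi_i\|>\frac1{2b}\Big)+\Prob\Big(\max_{i<n}|\Phi_i(0)|>\frac u2\Big)\Big].
\]
Since $\Phi_i(0)=V_i^\pi-\Pi_iV_0^\pi$, the last probability is at most $n\Prob(|V|>u/4)+o(1)\le Ct+o(1)$. Divide by $q$, and let $u$, $k$ and $b$ tend to infinity in this order. With \eqref{ak} we obtain
\begin{equation}\label{smallt}
\limsup_{u\to\infty}\big|a_{\lceil t/q\rceil}/q-K_A\big|\le Ct .
\end{equation}
For later use, note that \eqref{ak}, \eqref{smallt} and the monotonicity of $a_n$ imply
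\begin{equation}\label{flat}
a_n/q\to K_A\qquad\text{whenever }n=n(u)\to\infty\text{ and }nq\to0 .
\end{equation}

\Step{4} We have $a_n\le Cq$. Hence every sequence of levels tending to infinity has a subsequence along which $G(\lfloor t/q\rfloor)$ converges locally uniformly to a Lipschitz function $g$ with $g(0)=1$. By \eqref{mult} and \eqref{horizon}, $g$ is multiplicative, so $g(t)=e^{-\kappa t}$ for some $\kappa\ge0$. By monotonicity, $a_{\lceil t/q\rceil}/q\to\kappa e^{-\kappa t}$ for $t>0$. Letting $t\to0$ in \eqref{smallt} gives $\kappa=K_A$. Thus
\begin{equation}\label{statlim}
\Prob_\pi(qT_u^A>t)\to e^{-K_At}.
\end{equation}
In particular $qT_u^A$ is tight under $\Prob_\pi$, and so \eqref{horizon} implies \eqref{crit}. Proposition \ref{prop:crit} now applies, and \eqref{statlim} shows that its parameter is asymptotic to $K_Aq$. \qed

\section{Proofs of Theorems \ref{thm:rate} and \ref{thm:sharp}}\label{sec:rate}

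\subsection{The hazard rate after a logarithmic time}

Assume (M), let $\cC$ be tame on $E$, and fix $v\in E$. Let $A\in\cC$ with $\pi(A)>0$, and write $T=T_A$ and $I_n=\one_A(V_n)$. The letter $\gamma$ stands for either $\pi$ or $\delta_v$, and $G_\gamma(n)=\Prob_\gamma(T>n)$. Constants may depend on $v$, but not on $A$. We use a block decomposition of the kind found in Galves and Schmitt (1997) and Abadi (2004), carried to second order.

By \eqref{cut2}, for $x,y\in E$ the probability that $\one_A(V_n^x)\neq\one_A(V_n^y)$ for some $n\ge\ell$ is at most $C(1+|x|^s+|y|^s)e^{-c\ell}$. Integrate over $y$ with respect to $\pi$, and use the Markov property and \eqref{mom}. This gives
\begin{equation}\label{mix}
\big|\E_\gamma[XX']-\E_\gamma X\,\E_\pi X'\big|\le\beta(\ell):=Ce^{-c\ell}
\end{equation}
whenever $|X|,|X'|\le1$, the variable $X$ is $\F_t$-measurable, and $X'$ is a function of $\{I_n:n\ge t+\ell\}$. By induction,
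\begin{equation}\label{iter}
G_\gamma(k(n+\ell))\le G(n)^k+k\beta(\ell).
\end{equation}
Taking $n=1$ and $\ell=k$ shows that $m=\E_\pi T<\infty$. Fix a large constant $C_1$, and put
\[
L=\lceil C_1\log m\rceil,\qquad b=\Prob_\pi(T\le L),\qquad b'=2b-\Prob_\pi(T\le2L),\qquad r=\frac{a_{3L}}{G(3L-1)} .
\]
Thus $b'\le b$ is the stationary probability that two adjacent blocks of length $L$ both contain a visit to $A$.

\begin{lemma}\label{lem:block}
If $m$ exceeds a constant not depending on $A$, then $b\le4L/m$, $r\le C/m$, and
\begin{equation}\label{block}
\sum_{n>5L}\big|\Prob_\gamma(T=n)-r\,\Prob_\gamma(T\ge n)\big|\le C\big(b^2+b'+m^{-1}\big).
\end{equation}
\end{lemma}

\begin{proof}
\Step{1} Since $C_1$ and $m$ are large, $\beta:=\beta(L)\le m^{-5}$. Let $N=\lceil9m^2\rceil$. For $t\ge N$, apply \eqref{iter} with $n=\lceil2m\rceil$ and $k=\ell=\lfloor\sqrt t/2\rfloor$. Then $G(n)\le1/2$ and $k(n+\ell)\le t$, so $G_\gamma(t)\le Ce^{-c\sqrt t}$. Also $G_\gamma(t+L)\le G(t)+\beta$ for all $t$. Hence, for large $m$,
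\begin{equation}\label{tails}
\sum_{t\ge N}G_\gamma(t)\le\frac Cm,\qquad\sum_{t\ge0}G_\gamma(t)\le2m .
\end{equation}
Next, \eqref{iter} gives $G(2kL)\le(1-b)^k+k\beta$, whence $m=\sum_tG(t)\le2L/b+N^2\beta+C/m$. Thus $b\le4L/m$. By monotonicity $a_L\le b/L\le4/m$, and $r\le a_L/(1-3b)\le C/m$.

\Step{2} Fix $n>5L$. Let $X_1$ be the indicator that there is no visit to $A$ in $(n-L,n-1]$. For $i=2,3,4$, let $X_i$ be the indicator of no visit in $(n-iL,n-(i-1)L]$, and put $\bar X_i=1-X_i$. Let $Y_i=\one_{\{T>n-iL\}}$ and $\xi=X_1(I_n-r)$. Then $\E_\pi|\xi|\le a_L+r\le C/m$, and by the choice of $r$,
\begin{equation}\label{center}
\E_\pi[X_3X_2\xi]=a_{3L}-rG(3L-1)=0 .
\end{equation}
Since $X_4X_3=X_3-\bar X_4+\bar X_4\bar X_3$,
\[
\Prob_\gamma(T=n)-r\Prob_\gamma(T\ge n)=\E_\gamma[Y_4X_3X_2\xi]-\E_\gamma[Y_4\bar X_4X_2\xi]+\E_\gamma[Y_4\bar X_4\bar X_3X_2\xi].
\]
We estimate the three terms with \eqref{mix}. The first is $O(\beta)$ by \eqref{center}. The second equals $\E_\gamma[Y_4\bar X_4]\,\E_\pi[X_2\xi]+O(\beta)$. Here
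\[
\E_\gamma[Y_4\bar X_4]\le\E_\gamma[Y_5\bar X_4]\le b\,G_\gamma(n-5L)+\beta,
\]
and, again by \eqref{center},
\[
|\E_\pi[X_2\xi]|=|\E_\pi[\bar X_3X_2\xi]|\le\E_\pi[\bar X_3|\xi|]\le Cb/m+\beta .
\]
The third is bounded in absolute value by
\[
\E_\gamma[Y_5\bar X_4\bar X_3|\xi|]\le Cb'\,G_\gamma(n-5L)/m+2\beta .
\]
So the $n$th term of \eqref{block} is at most $C(b^2+b')G_\gamma(n-5L)/m+C\beta$. Sum this over $5L<n\le N$ using the second bound in \eqref{tails}, and use the first bound in \eqref{tails} for the terms with $n>N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By enlarging $C$, we may assume that $m$ is large. Put
\[
\Delta_\gamma=\sum_{n\ge1}\big|\Prob_\gamma(T=n)-r\Prob_\gamma(T\ge n)\big|.
\]
Lemma \ref{lem:block} gives $\Delta_\gamma\le\Prob_\gamma(T\le5L)+CL/m$, and in particular $\Delta_\pi\le CL/m$. Summing without absolute values shows that
\begin{equation}\label{rm}
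|1-rm|\le\Delta_\pi .
\end{equation}
By Lemma \ref{lem:haz}, $\dTV(\Law_\gamma(T),\Geo(1/m))\le\Delta_\gamma+\Delta_\pi$, and both bounds follow.
\end{proof}

\subsection{The initial delay under Kesten's conditions}

Now assume the conditions of Theorem \ref{thm:sharp}, and write $\varrho_u=u^{-\alpha}\log u$. We have $V_n^v=\Pi_nv+\Phi_n(0)$, where $\E|\Pi_nv|^\alpha\le Ch(v)$ and $0\le\Phi_n(0)\le V_n^\pi$ coordinatewise. Hence
\begin{equation}\label{tail}
\Prob(|V_n^v|>y)+\Prob(|V_n^\pi|>y)+\Prob(|\Phi_n(0)|>y)\le Cy^{-\alpha},\qquad n\ge0,\ y>0 .
\end{equation}
The next lemma shows that the chain started at $v$ rarely reaches $uA$ before time $t_u$, and visits it like the stationary chain afterwards.

\begin{lemma}\label{lem:delay}
For every $\varepsilon\in(0,1)$, as $u\to\infty$,
\begin{align}
\Prob_v\big(T_u^A\le(1-\varepsilon)t_u\big)&=o(\varrho_u),\label{early}\\
\sup_{n\ge(1+\varepsilon)t_u}\Prob\big(\one_{uA}(V_n^v)\ne\one_{uA}(V_n^\pi)\big)&=o(u^{-\alpha}).\label{late}
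\end{align}
\end{lemma}

\begin{proof}
\Step{1} Let $n=\lfloor(1-\varepsilon)t_u\rfloor$ and $S=\max_{0\le j\le n}\|\Pi_j\|$. With $e_1,\ldots,e_d$ the standard basis, put
\[
w_u(y)=\max_i\ \Prob^\alpha_{e_i}\Big(\max_{0\le j\le n}|\Pi_je_i|>y/d\Big).
\]
This function is nonincreasing in $y$, and \eqref{lln} gives $w_u(cu)\to0$ for every $c>0$. Use $\|\Pi_j\|\le\sum_i|\Pi_je_i|$, and change the measure at the first time that $|\Pi_je_i|$ exceeds $y/d$. This yields $\Prob(S>y)\le Cy^{-\alpha}w_u(y)$. Fixing $0<\theta<\min\{1,\alpha\}$ and integrating by parts, we get
\begin{equation}\label{Smom}
\E[S^\theta;S>y]\le Cy^{\theta-\alpha}w_u(y),\qquad y>0 .
\end{equation}

\Step{2} We add the vectors $Q_k$ one at a time, a telescoping device in the spirit of Goldie (1991). Put $Q_0=v$. Let $V^{[k]}$ be the recursion started at $v$ with $Q_{k+1},Q_{k+2},\ldots$ replaced by zero, and let $V^{[-1]}\equiv0$. For $j<k$ we have $V_j^{[k]}=V_j^{[k-1]}$, while for $j\ge k$,
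\[
V_j^{[k]}=M_j\cdots M_{k+1}V_k^v,\qquad V_j^{[k]}-V_j^{[k-1]}=M_j\cdots M_{k+1}Q_k .
\]
Let $H_k=u^{-1}\max_{0\le j\le n}|V_j^{[k]}|$ and $S_k=\max_{k\le j\le n}\|M_j\cdots M_{k+1}\|$, and set $\psi(t)=\min\{1,(2t-1)^+\}$. If $\psi(H_k)>\psi(H_{k-1})$, then $H_k>1/2$ and the maximum defining $H_k$ is attained at some $j\ge k$. Therefore
\[
\psi(H_k)-\psi(H_{k-1})\le\big(2S_k|Q_k|/u\big)^\theta\,\one_{\{S_k|V_k^v|>u/2\}} .
\]
The variable $S_k$ is independent of $(Q_k,V_k^v)$ and is stochastically dominated by $S$. Summing over $k$ and using \eqref{Smom}, we find
\begin{equation}\label{tele}
\Prob_v(T_u^A\le n)\le\E\psi(H_n)\le Cu^{-\alpha}\sum_{k=0}^n\E\Big[|Q_k|^\theta|V_k^v|^{\alpha-\theta}\,w_u\Big(\frac u{2|V_k^v|}\Big)\Big].
\end{equation}
For $k\ge1$,
\[
|Q_k|^\theta|V_k^v|^{\alpha-\theta}\le C|Q_k|^\alpha+C\big(|Q_k|^\theta\|M_k\|^{\alpha-\theta}\big)|V_{k-1}^v|^{\alpha-\theta}.
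\]
The factor in parentheses is integrable by H\"older's inequality and is independent of $V_{k-1}^v$. By \eqref{tail}, the left sides thus form a uniformly integrable family, and $\{V_k^v\}$ is tight. Since $w_u\le1$ and $w_u(cu)\to0$, the expectations in \eqref{tele} tend to zero uniformly in $k$. This proves \eqref{early}.

\Step{3} Now let $n\ge(1+\varepsilon)t_u$ and $\delta\in(0,1)$. Conditioning on $\Pi_n$, using \eqref{tail}, and changing the measure, we obtain
\[
\Prob\big(|\Pi_n(V_0^\pi-v)|>\delta u\big)\le C_\delta\sum_i\E\min\Big\{1,\frac{|\Pi_ne_i|^\alpha}{u^\alpha}\Big\}\le\frac{C_\delta}{u^{\alpha}}\sum_i\E^\alpha_{e_i}\min\Big\{\frac{u^\alpha}{|\Pi_ne_i|^\alpha},1\Big\}.
\]
By \eqref{lln} this is $o(u^{-\alpha})$, uniformly in such $n$. Applying \eqref{bdry} and letting $\delta\to0$ proves \eqref{late}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We use the notation of Lemma \ref{lem:block} for the target $uA$. Write $T^v$ and $T^\pi$ for the passage times of the coupled chains.

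\Step{1} By \eqref{statlim}, $m=m_u\to\infty$. Comparing \eqref{statlim} with Theorem \ref{thm:rate} then gives $m\sim u^\alpha/K_A$. Take $C_1$ so large that $L\ge2t_u$ for large $u$. By \eqref{flat} and the bound $a_n\le Cu^{-\alpha}$,
\begin{equation}\label{flat2}
r\sim K_Au^{-\alpha},\qquad\sum_{n\le5L}|a_n-r|=o(\varrho_u),\qquad b'=\sum_{n\le L}(a_n-a_{n+L})=o(\varrho_u).
\end{equation}
Hence the right side of \eqref{block} is $o(\varrho_u)$. By \eqref{tail}, also
\begin{equation}\label{second}
\sum_{n\le5L}r\,\Prob_\gamma(T<n)=O(\varrho_u^2).
\end{equation}
It follows that $\Delta_\pi=o(\varrho_u)$. By \eqref{rm} and Lemma \ref{lem:haz}, $\dTV(\Geo(r),\Geo(1/m))=o(\varrho_u)$. Now apply Lemma \ref{lem:haz} under $\Prob_v$ with $r_n=r\one_{\{n>t_u\}}$. In view of \eqref{block}, \eqref{flat2} and \eqref{second}, assertion \eqref{delay} will follow from
\begin{equation}\label{goal}
\sum_{n\le5L}\big|\Prob(T^v=n)-a_n\one_{\{n>t_u\}}\big|=o(\varrho_u).
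\end{equation}

\Step{2} Fix $\varepsilon\in(0,1/2)$, and put $t'=\lceil(1+\varepsilon)t_u\rceil$ and $t''=\lceil(1+2\varepsilon)t_u\rceil$. The terms of \eqref{goal} with $n\le(1-\varepsilon)t_u$ contribute $o(\varrho_u)$, by \eqref{early}. Those with $(1-\varepsilon)t_u<n\le t''$ contribute at most $C\varepsilon\varrho_u+o(\varrho_u)$, by \eqref{tail}.

The remaining terms add up to at most twice the probability that $T^v\ne T^\pi$ and one of these times lies in $(t'',5L]$. By \eqref{late}, outside an event of probability $o(\varrho_u)$, the two chains visit $uA$ at the same times in $(t',5L]$. In that case the event in question forces $\min\{T^v,T^\pi\}\le t'$, together with a visit of $V^\pi$ to $uA$ in $(t'',5L]$. By the Markov property at time $t'$, this has probability at most
\[
\Prob(|V_{t'}^\pi|>u)+\Prob\big(\min\{T^v,T^\pi\}\le t'\big)\Big[\Prob\Big(\sup_{i>t''-t'}\|\Pi_i\|>\frac12\Big)+\sum_{i\le5L}\Prob\Big(|\Phi_i(0)|>\frac u2\Big)\Big].
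\]
By \eqref{tail} and $\Pi_i\to0$, this is $O(u^{-\alpha})+O(\varrho_u)\,o(1)$. Letting $\varepsilon\to0$ proves \eqref{goal}, and hence \eqref{delay}.

\Step{3} For $n>t_u$ we have $\Prob(t_u+\Gamma_u=n)\ge\Prob(\Gamma_u=n)$. The total variation distance between these two laws is therefore $\Prob(\Gamma_u\le t_u)\sim t_u/m_u$, and \eqref{exact} follows from \eqref{delay}.

Choosing $e^{-\kappa}=1-1/m_u$ gives the upper bound in \eqref{intro2}, because the geometric and exponential distribution functions then differ by at most $1/m_u$. For the lower bound, consider any $\kappa_u$ for which the supremum in \eqref{intro2} tends to zero. By Theorem \ref{thm:rv}, $\kappa_u\sim K_Au^{-\alpha}$. By \eqref{delay}, $\Prob_v(T_u^A\le t_u)=o(\varrho_u)$, whereas $1-e^{-\kappa_ut_u}\sim K_A\varrho_u/\lambda'(\alpha)$.
\end{proof}

\section{Two counterexamples}\label{sec:ex}

In both examples $d=3$, the coefficients are nonnegative and have all moments, and (M) holds.

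\subsection{An initial state outside the Zariski closure}

Let $\{\xi_n\}$ and $\{\zeta_n\}$ be independent i.i.d.\ sequences, with $\xi_n$ uniform on $\{0,1\}$ and $\Prob(\zeta_n=k)=2^{-k-1}$ for $k\ge0$. Define $V_n=(x_n,y_n,z_n)$ by
\[
x_n=\tfrac12x_{n-1}+\xi_ny_{n-1},\qquad y_n=0,\qquad z_n=\zeta_n .
\]
Here $Z$ is the third coordinate axis. Starting from $v=(0,1,0)$ we have $x_n=2^{1-n}\xi_1$. For an integer $u\ge1$, the event $\{|V_n|>u\}$ is thus $\{\zeta_n\ge u\}$ if $\xi_1=1$, and $\{\zeta_n\ge u+1\}$ if $\xi_1=0$. Along the integers,
\[
\Prob_v(2^{-u}T_u>t)\longrightarrow\tfrac12e^{-t}+\tfrac12e^{-t/2}.
\]
No normalization turns this into an exponential law.

\subsection{A norm for which the limit is uniform}

We construct a recursion, a norm, and levels $w_k\to\infty$ such that, under $\Prob_\pi$, the rescaled exit time from the ball of radius $w_k$ converges to the uniform law on $[0,1]$. Rokhlin towers were used to produce non-exponential hitting laws by Kupsa and Lacroix (2005). The point here is that such targets can be realized as complements of the balls of a single norm.

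\head{The recursion.} Let $\xi_n$ be uniform on $\{2,4\}$. Let $\zeta_n$ take the value $u_k=4^k$ with probability $q_k$ proportional to $e^{-k^2}$, $k\ge1$. All these variables are independent. Put
\[
x_n=\frac{x_{n-1}+\xi_n}3,\qquad y_n=\frac{y_{n-1}+2\xi_nx_{n-1}+\xi_n^2}9,\qquad z_n=\zeta_n .
\]
In the stationary regime $y_n=x_n^2$ and $x_n=\sum_{i\ge0}3^{-i-1}\xi_{n-i}$. The latter formula identifies the space of pasts with a Cantor set $\mathcal K\subset[1,2]$.

Let $h_k=\lceil k/q_k\rceil$ and $N_k=kh_k$, so that $N_k\Prob(\zeta_1>u_k)\to0$. By Rokhlin's lemma, the two-sided shift of $\{\xi_n\}$ has a tower of height $N_k$ and measure at least $1-1/k$. From a uniformly chosen level, the time needed to enter the top $h_k$ levels, divided by $N_k$, is asymptotically uniform on $[0,1]$. An orbit entering these levels from below stays there for $h_k$ steps. The probability that $\zeta_n\neq u_k$ throughout this stay is at most $e^{-k}$.

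Approximate the union of the top $h_k$ levels, to within measure $1/(kN_k)$, by an event depending on finitely many coordinates. This changes the first $N_k$ steps of the itinerary with probability at most $1/k$. After a shift in time, which does not affect the law of the itinerary, the new event has the form $\{x_0\in U_k\}$ with $U_k$ open and closed in $\mathcal K$. Consequently, under $\Prob_\pi$,
\begin{equation}\label{unif}
N_k^{-1}\inf\big\{n\ge1:\ \zeta_n>u_k,\ \text{ or }\ \zeta_n=u_k\text{ and }x_n\in U_k\big\}\ \Rightarrow\ {\rm Unif}[0,1].
\end{equation}

\head{The norm.} Choose $\delta_k\in(0,1/2]$ smaller than the distance between $U_k$ and $\mathcal K\setminus U_k$. Let $\varepsilon_1=1$ and $\varepsilon_{k+1}=\varepsilon_k\delta_k^2/8$, and put $w_k=u_k+\varepsilon_k\delta_k^2/2$. The linear functionals
\[
\ell_{k,t}(x,y,z)=z+\varepsilon_k\big(2tx-y-(t^2-\delta_k^2)z/u_k\big),\qquad k\ge1,\ t\in U_k,
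\]
have uniformly bounded coefficients. Hence
\[
|(x,y,z)|_*=\max\Big\{|x|,\,|y|,\,|z|,\ \sup_{k,t}|\ell_{k,t}(x,y,z)|\Big\}
\]
is a norm. At a point $(x,x^2,u_j)$ with $x\in\mathcal K$,
\[
\ell_{k,t}=u_j+\varepsilon_k\big[t^2-(x-t)^2-(t^2-\delta_k^2)u_j/u_k\big].
\]
If $k<j$, the bracket lies in $[-u_j,0]$, so $|\ell_{k,t}|\le u_j$. If $k>j$, it lies in $[-1,4]$, so $|\ell_{k,t}|\le u_j+4\varepsilon_{j+1}=w_j$. If $k=j$, it equals $\delta_j^2-(x-t)^2\ge-1$. This is negative when $x\notin U_j$, and equals $\delta_j^2$ when $t=x\in U_j$.

Thus $|(x,x^2,u_j)|_*$ lies in $[u_j,u_j+1]$, and it exceeds $w_j$ if and only if $x\in U_j$. The infimum in \eqref{unif} is therefore exactly $\inf\{n\ge1:|V_n|_*>w_k\}$, which proves the claim. In this example $\supp\pi$ lies on the boundary of its convex hull, so the hypothesis of Corollary \ref{cor:norm}(b) cannot be omitted either.

\end{document}
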